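\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal linear optics Fredkin and Toffoli gates without ancilla photons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the highest probability with which passive linear optics can implement the three-qubit Fredkin and Toffoli gates in the coincidence basis without ancilla photons. For the Fredkin gate we propose a setup made of four balanced beam splitters and one half-wave plate. It succeeds with probability $1/16$ for fixed output ports and with probability $1/4$ if every triple of ports is accepted, and we prove that both values are optimal. The best earlier scheme with fixed ports known to us reaches $1/162$ and consumes an entangled photon pair. A heralded version of our gate succeeds with probability $7/128$, ten times more often than the earlier proposal with the same resources. For the Toffoli gate with fixed ports we prove that no interferometer exceeds the known value $(2^{1/3}-1)^3\approx 1/57$.
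\end{abstract}

\maketitle

\section{Introduction}

Photons do not interact in passive optical elements, yet interference followed by detection suffices to perform quantum logic on them \cite{Knill01}. The simplest such gates work in the coincidence basis \cite{Ralph02,Hofmann02}, where a run is accepted if one photon leaves through each output port. Every ancilla photon and every failed run lowers the count rate, so the number of ancillas and the probability of success largely decide whether a gate can be used in an experiment.

Fiur\'{a}\v{s}ek showed that the Toffoli and Fredkin gates can be built directly, without a decomposition into two-qubit gates \cite{Fiurasek06}. His three-qubit Toffoli gate needs no ancillas and succeeds with probability about $1/133$. This was raised to $1/72$ by Ralph, Resch, and Gilchrist \cite{Ralph07}, and to about $1/57$ by Kieling, O'Brien, and Eisert \cite{Kieling10}, whose design was later extended to any number of qubits \cite{Gliniasty24}. The value $1/57$ was obtained by a global rescaling of a three-mode interferometer, and the full optimization was left unsolved. Higher values have been reached with ancilla photons \cite{Ralph07,Liu22,Baldazzi24}.

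The Fredkin gate, which underlies the comparison of quantum states \cite{Buhrman01}, has appeared to be much more expensive. The heralded gate of Ref.~\cite{Fiurasek06} uses six ancilla photons and succeeds with probability $4.1\times10^{-3}$. A later design with three entangled pairs reaches $5.4\times10^{-3}$ \cite{Fiurasek08}. In the coincidence basis, one entangled ancilla pair gives $1/192$ \cite{Gong08} or $1/162$ \cite{Fiurasek08}. A simplified form of the latter scheme has been demonstrated, with the control qubit prepared in an entangled pair \cite{Ono17}. Other approaches rely on path entanglement prepared in advance \cite{Patel16}, on a cascade of three post-selected partial-swap gates with mode-dependent corrections \cite{Liu20}, or on encoding several qubits in one photon \cite{Jiang26}.

Reference \cite{Fiurasek06} closes by asking for the maximum success rate of the two gates without ancillas. In this paper we answer the question for three qubits. The optimum for the Fredkin gate is $1/16$, and it is attained by a new and very simple interferometer. The optimum for the Toffoli gate is the value found in Ref.~\cite{Kieling10}. Our upper bounds cover all fixed passive networks with any number of vacuum modes.

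In Section II we describe the Fredkin gate, generalize it, make it heralded, and prove its optimality. Section III treats the Toffoli gate, and Section IV summarizes the results. An inequality used in both optimality proofs is derived in the Appendix.

\begin{figure}
\begin{center}
\begin{picture}(232,118)
\put(50,83){\framebox(28,28){BS$_1$}}
\put(50,9){\framebox(28,28){BS$_2$}}
\put(158,83){\framebox(28,28){BS$_3$}}
\put(158,9){\framebox(28,28){BS$_4$}}
\put(22,104){\vector(1,0){28}}\put(9,102){$a_1$}
\put(22,90){\vector(1,0){28}}\put(9,88){$a_2$}
\put(22,30){\vector(1,0){28}}\put(9,28){$a_3$}
\put(22,16){\vector(1,0){28}}\put(4,14){vac}
\put(78,104){\line(1,0){80}}\put(116,107){$l$}
\put(78,16){\line(1,0){80}}\put(116,7){$s$}
\put(78,90){\line(4,-3){80}}\put(98,79){$r$}
\put(78,30){\line(4,3){80}}\put(134,79){$t$}
\put(98,45){\circle*{6}}\put(100,33){HWP}
\put(186,104){\vector(1,0){28}}\put(217,102){$b_1$}
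\put(186,90){\vector(1,0){28}}\put(217,88){$b_2$}
\put(186,30){\vector(1,0){28}}\put(217,28){$b_3$}
\put(186,16){\vector(1,0){28}}\put(217,14){$b_4$}
\end{picture}
\end{center}
\caption{Fredkin gate without ancilla photons. The targets enter through $a_1$ and $a_2$ and the control through $a_3$. BS$_j$ are balanced nonpolarizing beam splitters, and the half-wave plate HWP applies $Z$. Arms $r$ and $t$ cross without mixing.}
\end{figure}

\section{Quantum Fredkin gate with linear optics}

Each qubit is carried by the polarization of one photon, with basis vectors $e_0$ and $e_1$. The photons are otherwise indistinguishable. A network is described by $2\times2$ blocks $A_{ij}$ that give the transmission from input port $j$ to output port $i$. With vacuum in all other inputs, the realizable matrices $A$ are exactly those with operator norm $\|A\|\le1$.

Let the input polarizations be $x_j$, and project output $i$ with the row vector $y_i^T$. The coincidence amplitude is a permanent \cite{Scheel04},
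\begin{equation}
F=\mathrm{per}\,(M_{ij})_{i,j=1}^3,\qquad M_{ij}=y_i^TA_{ij}x_j .
\label{per}
\end{equation}
It is the matrix element of the conditional operation $G$. If $G$ equals $c$ times a unitary gate, this gate is implemented with probability $P=|c|^2$. We denote the components of $x_j$ by $x_{j0},x_{j1}$, and write $y\cdot x=y_0x_0+y_1x_1$ and $[y,x]=y_0x_1-y_1x_0$.

Qubits 1 and 2 are the targets and qubit 3 is the control. Let $S$ be the SWAP of the targets, $\Pi_\pm=(I\pm S)/2$, and $Z=\mathrm{diag}(1,-1)$. The Fredkin gate then reads
\begin{equation}
U_F=\Pi_+\otimes I+\Pi_-\otimes Z .
\label{UF}
\end{equation}
It can thus be viewed as a $Z$ gate that acts on the control only when the targets are in the singlet state.

\subsection{Four-beam-splitter gate}

The setup is shown in Fig.~1. For each polarization, the beam splitters transform the creation operators as
\begin{align*}
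a_{1,2}&\to(l\pm r)/\sqrt2, & a_3&\to(s+t)/\sqrt2,\\
l,t&\to(b_1\pm b_2)/\sqrt2, & r,s&\to(b_3\pm b_4)/\sqrt2,
\end{align*}
and the wave plate applies $Z$ in arm $t$. The transfer matrix to the four output ports is
\begin{equation}
T=\frac12\begin{pmatrix} I&I&Z\\ I&I&-Z\\ I&-I&I\\ I&-I&-I\end{pmatrix}.
\label{T}
\end{equation}

Consider a coincidence in ports 1, 2, and 3. Targets in a symmetric state bunch at BS$_1$, while the singlet splits, as in the partial-SWAP gates of Refs.~\cite{Cernoch08,Fiurasek08}. In the symmetric case both targets must take arm $l$. The control must then take arm $s$, and it avoids the wave plate. In the singlet case port 3 must be filled by the target photon in arm $r$, so the control takes arm $t$ and passes the wave plate. The coincidence behind BS$_3$ projects it, together with the other target photon, onto the singlet. This teleports \cite{Bennett93,Bouwmeester97} its state to port 3 and leaves a singlet in ports 1 and 2. The targets therefore supply the entangled pair themselves, precisely when it is needed.

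To calculate the amplitudes, take the more general matrix
\begin{equation}
A_0(U,V,W)=\begin{pmatrix} I&I&U\\ I&I&-U\\ V&-V&W\end{pmatrix}
\label{A0}
\end{equation}
with arbitrary $2\times2$ blocks $U,V,W$. Expansion along the third column gives
\begin{align}
F={}&M_{33}(M_{11}M_{22}+M_{12}M_{21})\nonumber\\
&+M_{13}(M_{21}M_{32}+M_{22}M_{31})\nonumber\\
&+M_{23}(M_{11}M_{32}+M_{12}M_{31}).
\label{expand}
\end{align}
The first line is the matrix element of $(I+S)\otimes W$. For the other two, put $z=V^Ty_3$ and use the identities
\begin{gather}
(y\cdot x_1)(z\cdot x_2)-(y\cdot x_2)(z\cdot x_1)=[y,z][x_1,x_2],\label{id}\\
[y_1,z]\,y_2-[y_2,z]\,y_1=[y_1,y_2]\,z .
\end{gather}
The two brackets become $-[y_2,z][x_1,x_2]$ and $-[y_1,z][x_1,x_2]$, so these lines add up to $[y_1,y_2][x_1,x_2]\,y_3^TVUx_3$. By Eq.~(\ref{id}) this is the matrix element of $(I-S)\otimes VU$. Hence $A_0$ implements
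\begin{equation}
G=2\,(\Pi_+\otimes W+\Pi_-\otimes VU).
\label{G}
\end{equation}
The first three rows of $T$ equal $A_0(Z,I,I)/2$, so that $G=U_F/4$ and
\begin{equation}
P_{\mathrm{succ}}=\frac1{16}.
\label{P16}
\end{equation}

The other triples of ports are useful too. Let $(i,j;k)$ mean that the targets are taken from ports $i,j$ and the control from port $k$. Each triple is again of the form (\ref{A0}), up to the sign of the second column, and Eq.~(\ref{G}) yields
\begin{equation}
\begin{array}{rrcrr}
(1,2;3):&\frac14U_F,&\quad&(2,1;4):&-\frac14U_F,\\[1mm]
(3,4;1):&-\frac14Z_3U_F,&&(4,3;2):&\frac14Z_3U_F,
\end{array}
\label{patterns}
\end{equation}
where $Z_3$ acts on the control. Up to this known single-qubit correction, the gate succeeds whenever the photons leave through three different ports. This happens with probability
\begin{equation}
P_{\mathrm{succ,all}}=\frac14 .
\label{P4}
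\end{equation}

\subsection{Generalized Fredkin gate}

If the wave plate applies $\mathrm{diag}(1,e^{i\phi})$, then by Eq.~(\ref{G}) the partial SWAP $\Pi_++e^{i\phi}\Pi_-$ acts on the targets when the control is in state $e_1$. The probability for ports 1, 2, 3 remains $1/16$ for every $\phi$.

A gate with $n\ge2$ controls is obtained by replacing the wave plate with the $n$-qubit controlled-phase gate $U_{CP}$ of Refs.~\cite{Kieling10,Gliniasty24}, which changes the sign of $e_1^{\otimes n}$. That network acts as $\beta I_n$ on the $e_0$ modes and as $\beta(I_n+\alpha C)$ on the $e_1$ modes. Here $C$ is the cyclic shift, $\alpha^n=-2$, and
\begin{equation}
\beta^{-1}=\max_k|1+\alpha e^{2\pi ik/n}| .
\label{beta}
\end{equation}
It implements $\beta^nU_{CP}$. Arm $t$ passes through its first port and the other controls through the remaining ports. We also unbalance BS$_2$ and BS$_4$, so that each sends a fraction $\tau$ of the intensity along the path $a_3\to s\to b_3$.

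If the first control takes arm $s$, the other controls must fill their own ports. The cycle $C$ is then broken, and they pass unchanged with amplitude $\beta^{n-1}$. If the first control takes arm $t$, port 3 must be filled by a target. One photon then leaves each port of the inserted network, and $\beta^nU_{CP}$ is applied before the teleportation. These two alternatives correspond to the two terms of Eq.~(\ref{G}), and
\[
G=\frac{\beta^{n-1}}{2}\left[\tau\,\Pi_+\otimes I+(1-\tau)\beta\,\Pi_-\otimes U_{CP}\right].
\]
The choice $\tau=\beta/(1+\beta)$ gives the $n$-fold controlled SWAP with probability $\beta^{2n}/[4(1+\beta)^2]$, still without ancillas. For $n=2$ we have $\beta=1/\sqrt3$ and $P\approx1.1\%$.

\subsection{Heralded Fredkin gate}

As in Refs.~\cite{Kok02,Fiurasek06}, we check the photon number in a port by attempting teleportation with an ancilla Bell pair and ideal number-resolving detectors. The Bell analyzer counts one photon more than the port contained. A single count therefore certifies an empty port and leaves the other ports undisturbed. Two counts certify one photon, which is teleported with probability $1/2$, up to a known Pauli correction.

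With two Bell pairs, we check ports 1 and 2 in this way and require that a detector in port 4 sees nothing. The network (\ref{T}) is lossless, so the third photon is in port 3. The heralded gate uses four ancilla photons and succeeds with probability $\frac1{16}\times\frac14=\frac1{64}$.

With three Bell pairs, we check ports 1, 2, and 3 and leave port 4 untouched. All four events (\ref{patterns}) are then identified, and the photons can be routed and corrected accordingly. One event needs three successful teleportations and the others need two, so
\begin{equation}
P_{\mathrm{her}}=\frac1{16}\left(\frac18+\frac34\right)=\frac7{128}\approx5.5\times10^{-2}.
\end{equation}
The schemes of Refs.~\cite{Fiurasek06,Fiurasek08}, which also use six ancilla photons, succeed 13 and 10 times less often, respectively.

\subsection{Optimality of the gate}

We now show that the values (\ref{P16}) and (\ref{P4}) cannot be improved. The main step is to prove that every $A$ with $G=cU_F$, $c\ne0$, has the form
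\begin{gather}
A=\mathrm{diag}(f_1,f_2,1)\,A_0(U,V,wI)\,\mathrm{diag}(g_1,g_2,1),\nonumber\\
VU=wZ,\qquad c=2f_1f_2g_1g_2w,
\label{form}
\end{gather}
with nonzero scalars $f_i,g_j,w$. We shall repeatedly choose the vectors $y_i$ so that a column of $M$ vanishes. This device is familiar from work on the graph description of multiphoton experiments, a description introduced in Ref.~\cite{Krenn17}. The required amplitude is
\begin{align}
F={}&c\,y_{30}x_{30}\,(y_1\cdot x_1)(y_2\cdot x_2)\nonumber\\
&+c\,y_{31}x_{31}\,(y_2\cdot x_1)(y_1\cdot x_2).
\label{target}
\end{align}

Step (i): Fix $x_3$ with $x_{30}x_{31}\neq0$, and take any nonzero $y_i$ with $y_i^TA_{i3}x_3=0$, $i=1,2,3$. Then $F=0$ for all $x_1,x_2$, that is,
\[
y_{30}x_{30}\;y_1\otimes y_2+y_{31}x_{31}\;y_2\otimes y_1=0 .
\]
This forces $y_1\parallel y_2$ and $y_3\cdot x_3=0$. If some $A_{i3}x_3$ vanished, $y_i$ could be chosen to violate these conditions. Hence $A_{13}x_3$ and $A_{23}x_3$ are nonzero and parallel, and $A_{33}x_3$ is a nonzero multiple of $x_3$. As $x_3$ was arbitrary, $A_{33}=wI$ with $w\ne0$. The matrix $U_F$ is symmetric, so $A^T$ implements it as well. Therefore $y_3^TA_{31}$ and $y_3^TA_{32}$ are nonzero and parallel whenever $y_{30}y_{31}\ne0$.

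Incidentally, this step excludes an ancilla-free controlled SWAP of targets with three or more levels, because $y_1$ and $y_2$ could then be chosen nonparallel.

Step (ii): Keep $x_3$ and put $y_3=(x_{31},-x_{30})^T$, so that $M_{33}=0$. By step (i) we can write
\begin{align*}
A_{13}x_3&=v, & A_{23}x_3&=-\mu v,\\
y_3^TA_{31}&=\eta^T, & y_3^TA_{32}&=-\lambda\eta^T,
\end{align*}
with nonzero $v,\eta,\lambda,\mu$. Choose $\chi\ne0$ with $\chi\cdot v=0$, and let $\xi_i=A_{i1}^T\chi$ for $i=1,2$. For $y_2=\chi$, Eqs.~(\ref{expand}) and (\ref{target}) give
\begin{multline*}
(y_1\cdot v)\{(\chi^TA_{22}x_2)(\eta\cdot x_1)-\lambda(\xi_2\cdot x_1)(\eta\cdot x_2)\}\\
=c\,x_{30}x_{31}[y_1,\chi][x_1,x_2].
\end{multline*}
Setting $x_1=x_2$ shows that $\chi^TA_{22}=\lambda\xi_2^T$. Equation (\ref{id}) then gives $\lambda(y_1\cdot v)[\eta,\xi_2]=c\,x_{30}x_{31}[y_1,\chi]$. In the same way, the choice $y_1=\chi$ gives $\chi^TA_{12}=\lambda\xi_1^T$ and $\lambda\mu(y_2\cdot v)[\eta,\xi_1]=c\,x_{30}x_{31}[y_2,\chi]$. Thus
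\begin{equation}
[\eta,\xi_2]=\mu[\eta,\xi_1]\ne0 .
\label{mu}
\end{equation}

Step (iii): Now take $y_1=y_2=\chi$, $x_1=x_2=x$, and an arbitrary $y_3$. Only the first line of Eq.~(\ref{expand}) survives, and
\[
2w\lambda\,(\xi_1\cdot x)(\xi_2\cdot x)=c\,(\chi\cdot x)^2
\]
for all $x$. So $\xi_1$ and $\xi_2$ are nonzero multiples of $\chi$, and $\xi_2=\mu\xi_1$ by Eq.~(\ref{mu}). Altogether,
\begin{equation}
\chi^TA_{ij}=f_ig_j\,\chi^T,\qquad i,j\in\{1,2\},
\label{eigen}
\end{equation}
where $f_1\neq0$, $f_2=\mu f_1$, $g_1=1$, and $g_2=\lambda$. In particular, none of these four blocks is zero. So far $\chi$, $f_i$, and $g_j$ may depend on $x_3$.

Step (iv): The block $A_{13}$ is invertible. Suppose that it is not. Then $\chi$ does not depend on $x_3$, and by Eq.~(\ref{eigen}) neither does $\mu$, so $A_{23}=-\mu A_{13}$. For $x_3\neq0$ in the common kernel of these blocks,
\[
F=w\,(y_3\cdot x_3)(M_{11}M_{22}+M_{12}M_{21}).
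\]
This agrees with Eq.~(\ref{target}) only if $x_3$ is proportional to $e_0$ or $e_1$. After exchanging outputs 1 and 2 in the latter case, we obtain
\begin{equation}
w\,(M_{11}M_{22}+M_{12}M_{21})=c\,(y_1\cdot x_1)(y_2\cdot x_2).
\label{two}
\end{equation}
Making a column vanish, as in step (i), shows that $A_{11}$ and $A_{22}$ are multiples of $I$. Hence $M_{12}M_{21}=0$ whenever $y_1\cdot x_1=0$. But for generic $x_1$ and $y_1\cdot x_1=0$, both $y_1^TA_{12}$ and $A_{21}x_1$ are nonzero, a contradiction.

Step (v): Since $A_{13}$ is invertible, $\chi$ takes infinitely many directions as $x_3$ varies. By Eq.~(\ref{eigen}) the four target blocks are multiples of $I$, so $f_i$, $\lambda$, and $\mu$ are constants. It follows that $A_{23}=-\mu A_{13}$ and $A_{32}=-\lambda A_{31}$. This is the matrix in Eq.~(\ref{form}), with $U=A_{13}/f_1$ and $V=A_{31}$. Comparison of Eqs.~(\ref{G}) and (\ref{UF}) gives the two remaining relations in Eq.~(\ref{form}).

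We can now bound $c$. Let $u=\|Ue_0\|$ and $\zeta=Ue_0/u$, so that $V\zeta=(w/u)e_0$. Restricting both the inputs and the outputs to the polarizations $\zeta,\zeta,e_0$ gives the $3\times3$ matrix
\begin{equation}
\mathrm{diag}\Bigl(f_1,f_2,\frac wu\Bigr)
\begin{pmatrix}1&1&1\\1&1&-1\\1&-1&1\end{pmatrix}
\mathrm{diag}(g_1,g_2,u).
\label{KF}
\end{equation}
Its norm is at most 1. As shown in the Appendix, this implies $|f_1f_2g_1g_2w|\le1/8$. Hence $|c|\le1/4$, and $1/16$ is the maximum probability for fixed output ports.

Next we allow any number of output ports. Any collection of triples of distinct ports may be accepted, each with its own assignment of roles and its own single-qubit output unitaries $L_1,L_2,L_3$. By Eq.~(\ref{form}), the block rows of an accepted triple are
\begin{gather*}
f_1L_1(g_1I,\,g_2I,\,U),\qquad f_2L_2(g_1I,\,g_2I,\,-U),\\
L_3(g_1V,\,-g_2V,\,wI).
\end{gather*}
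We rescale the parameters so that $g_1>0$ and $|g_1|^2+|g_2|^2=1$, which changes neither $VU$ nor $c$. The block row of a target port then determines its label $(g_1,g_2,U)$ and its weight $|f|^2$ uniquely. The two target ports of a triple have labels that differ only in the sign of $U$, and we call such a pair of labels a class $\nu$. Let $p_\nu^\pm$ be the total weights of the ports carrying the two labels, and let $u_\nu=\|Ue_0\|$.

We obtain three constraints by sending a single photon through the network. A photon $e_0$ in the control input gives
\[
\sum_\nu(p_\nu^++p_\nu^-)\,u_\nu^2\le1 .
\]
A photon with amplitudes $(g_1^*,g_2^*)$ in the target inputs gives $p_\nu^++p_\nu^-\le1$. Finally, a photon with amplitudes $(g_2,-g_1)$ and polarization $Ue_0/u_\nu$ reaches each control port used with class $\nu$ with probability $|2g_1g_2w|^2/u_\nu^2$. The sum of $|2g_1g_2w|^2$ over these ports is therefore at most $u_\nu^2$. Each triple contributes $|f_1|^2|f_2|^2|2g_1g_2w|^2$ to the probability of success, so
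\[
P\le\sum_\nu p_\nu^+p_\nu^-u_\nu^2\le\frac14\sum_\nu(p_\nu^++p_\nu^-)^2u_\nu^2\le\frac14 .
\]
The setup of Fig.~1 is thus optimal in this setting as well.

\section{Toffoli gate}

Up to Hadamard gates on one qubit, the Toffoli gate is the three-qubit gate $U_{CP}$, for which
\begin{equation}
F=c\prod_{j=1}^3(y_j\cdot x_j)-2c\prod_{j=1}^3y_{j1}x_{j1}.
\label{ccz}
\end{equation}
Let $\kappa=2^{1/3}$. For $n=3$, Eq.~(\ref{beta}) gives $\beta^{-2}=1+\kappa+\kappa^2=1/(\kappa-1)$. The network of Ref.~\cite{Kieling10} therefore succeeds with probability
\begin{equation}
P_{\mathrm{Toffoli}}=(2^{1/3}-1)^3\approx1.76\% .
\label{PT}
\end{equation}
We prove that no matrix $A$ with $\|A\|\le1$ does better. Assume $c\ne0$. Below, $i,k,l$ denote the three qubits in any order.

Step (i): Fix $x_k$ with $x_{k0}x_{k1}\ne0$, and choose nonzero $y_1,y_2,y_3$ that make column $k$ of $M$ vanish. Equation (\ref{ccz}) gives
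\[
(y_k\cdot x_k)\,y_i\otimes y_l=2\,y_{k1}x_{k1}\,y_{i1}y_{l1}\;e_1\otimes e_1 .
\]
Either $y_i\parallel y_l\parallel e_1$ and $y_k^TZx_k=0$, or else $y_k\cdot x_k=0$ and $y_{i1}y_{l1}=0$. Thus $A_{kk}x_k$ is always a nonzero multiple of $x_k$ or of $Zx_k$, and $A_{kk}$ is a nonzero multiple of $I$ or $Z$. Moreover, $y_i$ or $y_l$ always points along a basis vector. Hence $A_{ik}$ and $A_{lk}$ cannot both be invertible.

Step (ii): We claim that each qubit $k$ has an idle mode, in the sense that
\begin{equation}
e_1^TA_{ki}=e_1^TA_{kl}=0\quad\text{or}\quad A_{ik}e_0=A_{lk}e_0=0 .
\label{idle}
\end{equation}
Suppose that both conditions fail for some $k$, and set $y_k=e_1$, $x_k=e_0$. Then $F=0$ and $M_{kk}=0$, so
\begin{multline}
M_{ki}(M_{ik}M_{ll}+M_{il}M_{lk})\\
+M_{kl}(M_{lk}M_{ii}+M_{li}M_{ik})=0 .
\label{off}
\end{multline}
The linear forms $M_{ki},M_{kl}$ are not both zero, and neither are $M_{ik},M_{lk}$.

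In fact all four are nonzero. If $M_{kl}=0$, then $M_{ik}M_{ll}+M_{il}M_{lk}=0$. As a bilinear form in $y_l$ and $x_l$, $M_{ll}$ has rank two and $M_{il}M_{lk}$ has rank at most one. Hence $M_{ik}=0$ and $A_{il}=0$. If instead we start from $M_{ik}=0$, then $M_{ki}M_{il}+M_{kl}M_{ii}=0$, and the same argument gives $M_{kl}=0$ and $A_{il}=0$. In both cases, for $y_k=e_1$ and any $x_k$,
\[
F=(M_{kk}M_{ii}+M_{ki}M_{ik})\,M_{ll}.
\]
For $x_k=e_1$ this is a product operation on qubits $i$ and $l$, whereas Eq.~(\ref{ccz}) demands a controlled-$Z$ gate. Exchanging $i$ and $l$ excludes the other two cases.

Now choose $y_i\ne0$ with $M_{ik}=0$. Equation (\ref{off}) becomes $M_{ki}M_{il}+M_{kl}M_{ii}=0$, which shows that $y_i^TA_{il}\ne0$. Next choose $x_l\ne0$ with $M_{kl}=0$, leaving $y_i$ free. Then $M_{ik}M_{ll}+M_{il}M_{lk}=0$, so $A_{il}x_l$ is a nonzero multiple of $A_{ik}e_0$. The range of $A_{il}$ thus contains $A_{ik}e_0$ but is not confined to that direction, and $A_{il}$ is invertible. By symmetry, so is $A_{li}$.

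Consequently, qubit $i$ also violates both conditions (\ref{idle}), and the same reasoning shows that $A_{kl}$ is invertible. But $A_{il}$ and $A_{kl}$ cannot both be invertible by step (i). This proves the claim.

Step (iii): Call $e_{\rho_k}$ the active mode of qubit $k$, where $\rho_k=0$ if the first condition (\ref{idle}) holds and $\rho_k=1$ otherwise. Let $B_{jk}=e_{\rho_j}^TA_{jk}e_{\rho_k}$, so that $\|B\|\le1$. Let $\beta_k\ne0$ be the diagonal element of $A_{kk}$ that belongs to the idle mode, and write $B=\mathrm{diag}(\beta_1,\beta_2,\beta_3)K$.

Consider a diagonal element of $G$ in which exactly the qubits of a set $J$ occupy their active modes. For $k\notin J$, row $k$ or column $k$ of $M$ contains only the entry $\beta_k$. The element therefore equals $\beta_1\beta_2\beta_3\,\mathrm{per}\,K[J]$, where $K[J]$ is the principal submatrix. It must be $-c$ for $J=J_0=\{k:\rho_k=1\}$, and $c$ for all other $J$. The empty set gives $|c|=|\beta_1\beta_2\beta_3|$. The other sets fix the diagonal of $K$, the products $d_{jk}=K_{jk}K_{kj}$, and the sum of $h=K_{12}K_{23}K_{31}$ and $h'=K_{13}K_{32}K_{21}$. Up to relabeling of the qubits,
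\[
\begin{array}{c|c|c|c}
J_0&K_{11},K_{22},K_{33}&d_{12},d_{13},d_{23}&h+h'\\ \hline
\{1,2,3\}&1,1,1&0,0,0&-2\\
\{1,2\}&1,1,1&-2,0,0&2\\
\{1\}&-1,1,1&2,2,0&-2\\
\emptyset&-1,-1,-1&-2,-2,-2&-6
\end{array}
\]
In the last case $\det K=-13$, and $|\det B|\le1$ gives $|c|\le1/13$. In the other cases $hh'=d_{12}d_{13}d_{23}=0$. Transposing $B$ if necessary, we may assume $h'=0$. A diagonal similarity transformation then brings $K$ to the respective form
\begin{gather}
K_a=\begin{pmatrix}1&-\kappa&0\\0&1&-\kappa\\-\kappa&0&1\end{pmatrix},\quad
K_b=\begin{pmatrix}1&1&0\\-2&1&2\\1&0&1\end{pmatrix},\nonumber\\
K_c=\begin{pmatrix}-1&1&1\\2&1&-1\\2&0&1\end{pmatrix}.
\label{Kabc}
\end{gather}
Thus $B$ is one of these matrices, multiplied on the two sides by diagonal matrices $D,D'$ with $|\det DD'|=|c|$. In the Appendix we show that $\|B\|\le1$ implies $|c|^2\le(\kappa-1)^3$ in all three cases. Since $1/169$ is smaller still, the value (\ref{PT}) is the maximum.

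\section{Conclusions}

We have found the maximum success probabilities of the three-qubit Fredkin and Toffoli gates in the coincidence basis without ancilla photons. For fixed output ports they are $1/16$ and $(2^{1/3}-1)^3$. The Fredkin gate, which has usually required more resources, is thus the more efficient of the two. It needs three photons and four beam splitters, and it reaches the optimal value $1/4$ when all its output ports are used.

Several problems remain open. We do not claim that the heralded or multiply controlled versions of the Fredkin gate are optimal. Our bound for the Toffoli gate covers three qubits and fixed ports only. Finally, a phase error $\theta$ in arm $t$ of Fig.~1 multiplies the singlet term of the gate by $e^{i\theta}$, so one interferometric phase has to be stabilized. The other question raised in Ref.~\cite{Fiurasek06}, whether such stabilization can be avoided altogether, is not settled here.

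\appendix*

\section{Bounding the success amplitude}

Let $K$ be a real $3\times3$ matrix, and let $D,D'$ be diagonal matrices with $\|DKD'\|\le1$. Put $\delta=|\det DD'|$. For any angles $\theta_j,\vartheta_k$ define $Q_{jk}=K_{jk}\cos(\theta_j-\vartheta_k)$. Suppose that $Q$ is a sum of nonnegative matrices, each supported on the three positions of some permutation. Let $q_m$ be the product of the three entries of the $m$th term. Then
\begin{equation}
\delta\le R^{-3},\qquad R=\sum_mq_m^{1/3}.
\label{ineq}
\end{equation}
To see this, note that $D$ and $D'$ can be taken nonnegative without changing the norm. The vectors $(e^{i\theta_j})$ and $(e^{i\vartheta_k})$ have length $\sqrt3$, so
\[
3\ge\sum_{j,k}D_{jj}D'_{kk}Q_{jk}\ge3\sum_m(\delta q_m)^{1/3}.
\]
The second step is the inequality of arithmetic and geometric means, applied to each permutation.

For the matrix in Eq.~(\ref{KF}) take $\theta=\vartheta=(0^\circ,60^\circ,-60^\circ)$. Then $Q=I+C/2+C^2/2$, where $C$ is the cyclic shift. Hence $R=2$ and $\delta\le1/8$.

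For the matrices (\ref{Kabc}) we have $\delta=|c|$, and it suffices to find angles with
\[
R\ge R_0=\sqrt{1+\kappa+\kappa^2}=1.9614\ldots
\]

For $K_a$ take $\theta_j=120^\circ j$ and $\vartheta_j=\theta_j+\gamma$, with $0\le\gamma\le60^\circ$. The diagonal entries of $Q$ are $\cos\gamma$, and the three cyclic entries are $\kappa\cos(60^\circ-\gamma)$. So $R=\cos\gamma+\kappa\cos(60^\circ-\gamma)$, which equals $R_0$ for $\gamma=\arg(1+\kappa e^{i\pi/3})$.

For $K_b$ take $\theta=(60^\circ,0^\circ,65^\circ)$ and $\vartheta=(100^\circ,40^\circ,35^\circ)$. Then
\[
Q=\begin{pmatrix}\cos40^\circ&\cos20^\circ&0\\2\cos80^\circ&\cos40^\circ&2\cos35^\circ\\\cos35^\circ&0&\cos30^\circ\end{pmatrix}.
\]
We split $Q$ into the three terms
\begin{gather*}
(Q_{11},Q_{22},\tfrac34Q_{33}),\qquad(\tfrac15Q_{12},Q_{21},\tfrac14Q_{33}),\\
(\tfrac45Q_{12},Q_{23},Q_{31}).
\end{gather*}
Their products exceed $0.38$, $0.014$, and $1$, respectively. Hence $R>0.724+0.241+1=1.965>R_0$.

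For $K_c$ take $\theta=(0^\circ,90^\circ,45^\circ)$ and $\vartheta=(90^\circ,45^\circ,0^\circ)$. Then
\[
Q=\begin{pmatrix}0&1/\sqrt2&1\\2&1/\sqrt2&0\\\sqrt2&0&1/\sqrt2\end{pmatrix}.
\]
The terms $(Q_{12},Q_{21},Q_{33})$ and $(Q_{13},Q_{22},Q_{31})$ both have product 1, so $R=2>R_0$.

In every case $|c|^2\le R_0^{-6}=(2^{1/3}-1)^3$.

\end{document}
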